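\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Om}[1]{\Omega^{#1}(\log X/C)}
\newcommand{\Der}[1]{\mathrm{Der}^{#1}(-\log X)}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
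\DeclareMathOperator{\coker}{coker}

\title[Projective dimensions of multi-logarithmic modules]{Projective dimensions of multi-logarithmic modules along equidimensional subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pol says that a reduced equidimensional subspace of codimension $k$ is free exactly when its module of multi-logarithmic $k$-forms has the least possible projective dimension, $k-1$. For every $k\geqslant2$, we determine all the values that the projective dimensions of the modules of multi-logarithmic forms and vector fields take simultaneously in all degrees. More precisely, the higher $\Ext$-modules can be prescribed independently in each degree, and in the degrees below the dimension of the ambient space complete intersections suffice. This answers negatively a question of Schulze and Tozzo. For homogeneous subspaces we find an additional relation, which gives a new sufficient condition for freeness.
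\end{abstract}

\maketitle

\section{Introduction}

K.~Saito attached to a reduced hypersurface $D$ its modules of logarithmic forms and logarithmic vector fields \cite{Sai}. The hypersurface is free when $\Omega^1(\log D)$ is a free module. In that case $\Omega^q(\log D)=\bigwedge^q\Omega^1(\log D)$, so that a condition in one degree controls all the others.

Let now $X\subseteq S=(\C^m,0)$ be reduced and equidimensional, of codimension $k$ and dimension $n=m-k$, and let $C\supseteq X$ be a reduced complete intersection of the same dimension. Saito's modules are replaced by the modules $\Om q$ and $\Der q$, for $k\leqslant q\leqslant m$ (see definition~\ref{de:log}). The main theorem of D.~Pol in \cite[Theorem 4.4]{Pol} states that
\[
\pd\Om k\geqslant k-1,
\]
with equality if and only if $X$ is \emph{free}, that is, $\pd\Der k=k-1$. Families of free subspaces are given in \cite{Pol} and \cite{EP}.

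M.~Schulze and L.~Tozzo extended this theorem to the degrees $k\leqslant q<m$, for Cohen-Macaulay subspaces \cite[Theorem 1.3]{ST}. The same bound holds, and it is reached exactly when a Jacobian module depending on $q$ is maximal Cohen-Macaulay. They asked whether, as for hypersurfaces, this property for $q=k$ implies it for all $q>k$.

Our first main result completes these theorems by giving the full list of possible projective dimensions.

\begin{thmA}
Let $k,n\geqslant2$ and $m=n+k$. For integers $\lambda_q,\mu_q$ $(k\leqslant q\leqslant m)$, the following statements are equivalent:
\begin{enumerate}
\item there exist a reduced equidimensional subspace $X\subseteq(\C^m,0)$ and a reduced complete intersection $C\supsetneq X$, both of codimension $k$, such that for all $q$
\[
\pd\Om q=\lambda_q,\qquad \pd\Der q=\mu_q;
\]
\item for each $q$, either $\lambda_q=\mu_q=k-1$, or both $\lambda_q$ and $\mu_q$ lie in $\{k,\ldots,m-2\}$.
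\end{enumerate}
If in addition $\lambda_m=k-1$, then $X$ can be chosen to be a complete intersection.
\end{thmA}

The condition $C\neq X$ matters only for $q=m$, and the projective dimensions do not otherwise depend on $C$. The equality $\lambda_m=k-1$ means that $X$ is Cohen-Macaulay, so the theorem also gives the full list for complete intersections and for Cohen-Macaulay subspaces. By Saito's result, the hypothesis $k\geqslant 2$ cannot be removed.

The implication $(1)\Rightarrow(2)$ contains the theorem of Pol and its extension by Schulze and Tozzo, and adds to them only standard duality arguments. The new part is the converse. It shows that the answer to the question of \cite{ST} is negative for all $k,n\geqslant2$: a free complete intersection can have the largest possible projective dimension in every degree $k<q<m$. The surface
\[
x^3-s^3=sxy^3,\qquad y^4-s^4=t^2s^2x^2y^2
\]
in $(\C^4,0)$ is an explicit counterexample (see example~\ref{ex:surface}).

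We deduce theorem A from our second main result. Let $A=\C\{t_1,\ldots,t_{n-1}\}$, where the $t_i$ are part of a coordinate system of $S$. We write $\Tr M$ for the Auslander transpose of a finite $A$-module $M$, that is, the cokernel of the transpose of a presentation matrix.

\begin{thmB}
Let $k,n\geqslant2$, $m=n+k$, and let $M_k,\ldots,M_m$ be arbitrary finite $A$-modules. There exists a union $X\subseteq(\C^m,0)$ of smooth germs of codimension $k$ such that, for all $C$, all $q$ and all $i\geqslant1$, we have isomorphisms of $A$-modules
\begin{align*}
\Ext^{k-1+i}_{\co_S}(\Om q,\co_S)&\simeq\Ext^i_A(M_q,A),\\
\Ext^{k-1+i}_{\co_S}(\Der q,\co_S)&\simeq\Ext^i_A(\Tr M_q,A).
\end{align*}
If $M_m$ is free, then $X$ can be chosen to be a complete intersection.
\end{thmB}

This statement is in the spirit of Rao's realization of modules of finite length by space curves \cite{Rao}. The difficulty here is that all the modules come from the exterior powers of the single module $\Omega^1_X$, and they have to be modified one at a time.

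\medskip

The paper is organized as follows. In sections~\ref{sec:def} and~\ref{sec:dual} we express the $\Ext$-modules above in terms of K\"ahler differentials modulo torsion. Section~\ref{sec:main} contains the construction, which is carried out in codimension two. We start from a cone over a finite plane grid, multiplied by a smooth germ, and we perturb its branches twice. The first perturbation separates the degrees from each other. The second one, of much higher order, inserts a given matrix in each degree.

In section~\ref{sec:cones} we prove that a homogeneous subspace is free as soon as $\pd\Om{k+1}=k-1$, and that the question of \cite{ST} has a positive answer for homogeneous Cohen-Macaulay surfaces. We do not determine the analogue of the list of theorem A for homogeneous subspaces or for hypersurfaces.

\section{Multi-logarithmic modules and Jacobian modules}\label{sec:def}

\begin{notation}
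We keep $X\subseteq C\subseteq S$ as above, with $n\geqslant2$. Such a $C$ always exists (see \cite[\S2.2]{Pol}), and by first adding a component to $X$ we can have $C\neq X$. We write $\I_C=(f_1,\ldots,f_k)$, $f=f_1\cdots f_k$ and $(-)^\vee=\Hom_{\co_C}(-,\co_C)$. The modules of holomorphic $q$-forms and $q$-vector fields are $\Omega_S^q$ and $\Theta_S^q$. Throughout, $k\leqslant q\leqslant m$ and $p=m-q$, so that $0\leqslant p\leqslant n$.
\end{notation}

\begin{definition}[\cite{Ale}, \cite{Pol}, \cite{ST}]\label{de:log}
We set
\begin{align*}
\Om q&=\tfrac1f\left\{\omega\in\Omega_S^q\ ;\ \I_X\omega\subseteq\I_C\Omega_S^q,\ \dd\I_X\wedge\omega\subseteq\I_C\Omega_S^{q+1}\right\},\\
\Der q&=\left\{\delta\in\Theta_S^q\ ;\ \langle\delta,(\dd\I_X)^{\wedge k}\wedge\Omega_S^{q-k}\rangle\subseteq\I_X\right\}.
\end{align*}
\end{definition}

Let $\J^p$ be the quotient of $\Omega^p_S$ by the forms whose pull-back to the smooth part of $X$ is zero. It is the module $\Omega^p_X$ modulo torsion, and $\J^0=\co_X$.

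\begin{lemma}\label{lem:seq}
There are exact sequences
\begin{gather}
0\to\Der q\to\Omega_S^p\to\J^p\to0,\label{eq:der}\\
0\to(\J^p)^\vee\to(\Omega_S^p\otimes\co_C)^\vee\to\Omega_S^q/f\Om q\to0.\label{eq:om}
\end{gather}
\end{lemma}

\begin{proof}
Contraction with a volume form identifies $\Theta^q_S$ with $\Omega^p_S$. Membership in $\Der q$ can be tested at the smooth points of $X$, where $X=\{x_1=\dots=x_k=0\}$ in suitable coordinates. There it means that the coefficients of the $\partial_{x_I}$ with $I\supseteq\{1,\ldots,k\}$ vanish on $X$, that is, the associated $p$-form restricts to zero. This gives~\eqref{eq:der}.

The wedge product identifies $\Omega^q_S\otimes\co_C$ with $(\Omega_S^p\otimes\co_C)^\vee$. By definition, $\omega\in f\Om q$ if and only if its class annihilates $\I_X\Omega^p_S+\dd\I_X\wedge\Omega^{p-1}_S$, that is, belongs to $(\Omega_X^p)^\vee$. The torsion of $\Omega^p_X$ has dimension less than $n$ and $\co_C$ is unmixed, so $(\Omega^p_X)^\vee=(\J^p)^\vee$.
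\end{proof}

By~\eqref{eq:der}, the $\J^p$ are the Jacobian modules of \cite{ST}, and $\J^n$ is isomorphic to the Jacobian ideal $\J_{X/C}$ of \cite{Pol}.

\section{Duality results}\label{sec:dual}

The arguments of this section are standard in the theory of linkage of modules (see \cite{AB}, \cite{MS}).

\subsection{Restrictions on the projective dimensions}

Let $P\subseteq\co_X$ be a Noether normalization and $(-)^*=\Hom_P(-,P)$. We set $J=\J^p$, which is a torsion free $P$-module.

\begin{proposition}\label{prop:ext}
For all $i\geqslant1$ we have
\begin{align*}
\Ext^{k-1+i}_{\co_S}(\Der q,\co_S)&\simeq\Ext^i_P(J,P),\\
\Ext^{k}_{\co_S}(\Om q,\co_S)&\simeq J^{**}/J,\\
\Ext^{k+i}_{\co_S}(\Om q,\co_S)&\simeq\Ext^i_P(J^*,P).
\end{align*}
\end{proposition}

\begin{proof}
For $j\geqslant0$, the functors $\Ext^{k+j}_{\co_S}(-,\co_S)$ and $\Ext^j_{\co_C}(-,\co_C)$ agree on finite $\co_C$-modules. On finite $\co_X$-modules they also agree with $\Ext^j_P(-,P)$, compatibly with the biduality maps. This is duality for finite morphisms together with the uniqueness of the dualizing complex \cite[Chapter V]{Har}. The first formula now follows from~\eqref{eq:der}.

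Let $T=\Omega^q_S/f\Om q$. For $j\geqslant0$ we have
\[
\Ext^{k+j}_{\co_S}(\Om q,\co_S)\simeq\Ext^{k+j+1}_{\co_S}(T,\co_S)\simeq\Ext^{j+1}_{\co_C}(T,\co_C).
\]
By dualizing~\eqref{eq:om}, we see that the last module is $\coker(J\to J^{\vee\vee})$ for $j=0$, and $\Ext^j_{\co_C}(J^\vee,\co_C)$ for $j\geqslant1$.
\end{proof}

\begin{corollary}[compare \cite{Pol}, \cite{ST}]\label{cor:nec}
Assume that $q<m$ or $C\neq X$. The projective dimensions of $\Om q$ and $\Der q$ lie between $k-1$ and $m-2$ and do not depend on $C$. Each of them is equal to $k-1$ if and only if $\J^p$ is maximal Cohen-Macaulay.
\end{corollary}

\begin{proof}
If $T=0$, comparing ranks in~\eqref{eq:om} along the components of $C$ gives $C=X$ and $\binom np=\binom mp$, so $p=0$. Hence $T$ and $J$ are non zero, of dimension at most $n$. Their projective dimensions over $\co_S$ are thus at least $k$, which gives the lower bounds.

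Over a regular local ring, the projective dimension of a non zero finite module is the largest index of a non zero $\Ext$ into the ring. We have $\pd_PJ\leqslant n-1$ because $J$ is torsion free, and $\pd_PJ^*\leqslant n-2$ because $J^*$ is a second syzygy. Moreover, $J$ is $P$-free if and only if $J^*$ is free and $J=J^{**}$. We conclude with proposition~\ref{prop:ext}.
\end{proof}

\subsection{Reduction to modules over $A$}

From now on $P=\C\{s,t\}$ and $A=\C\{t\}$, with $t=(t_1,\ldots,t_{n-1})$. We write $M\sim M'$ if two finite $A$-modules become isomorphic after adding free summands. The module $\Tr M$ is well defined up to $\sim$, and $\Tr\Tr M\sim M$.

\begin{lemma}\label{lem:Q}
Let $0\to J\to E\to Q\to0$ be an exact sequence of finite $P$-modules, where $E$ is free and $Q$ is killed by a power of $s$. Then $J^{**}/J\simeq\Ext^1_A(\Tr Q,A)$, and for $i\geqslant1$
\[
\Ext^i_P(J,P)\simeq\Ext^i_A(Q,A),\qquad \Ext^i_P(J^*,P)\simeq\Ext^{i+1}_A(\Tr Q,A).
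\]
\end{lemma}

\begin{proof}
On modules killed by $s^e$ we have $\Ext^{j+1}_P(-,P)\simeq\Ext^j_{P/s^e}(-,P/s^e)\simeq\Ext^j_A(-,A)$ for $j\geqslant0$. This gives the formula for $\Ext^i_P(J,P)$. With $(-)'=\Hom_A(-,A)$, it also gives an exact sequence $0\to E^*\to J^*\to Q'\to0$, in which a linear form on $J$ is extended to $E\to P[1/s]$ and sent to its residue along $s=0$. Dualizing again, we get
\[
0\to J^{**}\to E\to Q''\to\Ext^1_P(J^*,P)\to0
\]
and $\Ext^i_P(J^*,P)\simeq\Ext_A^{i-1}(Q',A)$ for $i\geqslant2$. By the description with residues, the middle map is, up to sign, the composite $E\to Q\to Q''$. Now the kernel and the cokernel of $Q\to Q''$ are $\Ext^1_A(\Tr Q,A)$ and $\Ext^2_A(\Tr Q,A)$, and $Q'$ is a second syzygy of $\Tr Q$ (see \cite{AB}).
\end{proof}

\section{Subspaces with prescribed Jacobian modules}\label{sec:main}

\subsection{Definition and statement}

We work in $S=(\C^{n+2},0)$ with coordinates $(x,y,s,t)$. Let $Z\subset\C^2$ be a finite set. Given $\xi_z,\eta_z\in sP$ for each $z=(u_z,v_z)\in Z$, we set
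\begin{equation}\label{eq:X}
X=\bigcup_{z\in Z}X_z,\qquad X_z=\{x=s(u_z+\xi_z),\ y=s(v_z+\eta_z)\}.
\end{equation}
The $X_z$ are distinct smooth germs with coordinates $(s,t)$, and $P$ is a Noether normalization of $\co_X$. Let $\Omega_P^p$ and $\Omega^p_A$ denote the holomorphic $p$-forms in $(s,t)$ and in $t$. Restriction to the branches is a $P$-linear map
\[
\pi^*:\Omega^p_S\to E^p:=(\Omega^p_P)^Z
\]
with image $\J^p$. We denote its cokernel by $Q^p$.

\begin{theorem}\label{th:constr}
Let $B_0,\ldots,B_n$ be matrices with entries in $A$. There exists $X$ of the form~\eqref{eq:X} such that each $Q^p$ is killed by a power of $s$ and $Q^p\sim\coker B_p$. If $B_0=0$, then $X$ can be chosen to be a complete intersection.
\end{theorem}

\subsection{Preliminaries to the proof of theorem~\ref{th:constr}}

The first lemma will be applied once for each of the two perturbations.

\begin{lemma}\label{lem:pert}
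Let $F=\bigoplus_{j=1}^\sigma F_j$ and $F'=\bigoplus_{j=1}^\sigma F'_j$ be sums of finite free $A$-modules. Let $\Phi_0:F\to F'$ be homogeneous of degree $\delta$, with free cokernel. Let $\Psi:F\to F'$ be a sum of homogeneous maps of degrees at least $\delta'$, where $\delta'>\delta$ and $2\delta'-\delta\geqslant\sigma$. Then $\coker(\Phi_0+\Psi)$ is isomorphic to the cokernel of the map $\ker\Phi_0\to\coker\Phi_0$ induced by $\Psi$.
\end{lemma}

\begin{proof}
We choose graded complements of the kernel and of the image of $\Phi_0$. Then
\[
\Phi_0+\Psi=\begin{pmatrix}\Phi_1+\Psi_{11}&\Psi_{12}\\ \Psi_{21}&\Psi_{22}\end{pmatrix},
\]
where $\Phi_1$ is an isomorphism of degree $\delta$ and $\Psi_{22}$ is the induced map. Since $\Phi_1^{-1}\Psi_{11}$ raises degrees, it is nilpotent, and $\Phi_1+\Psi_{11}$ is invertible. The cokernel is therefore that of $\Psi_{22}-\Psi_{21}(\Phi_1+\Psi_{11})^{-1}\Psi_{12}$. The last term raises degrees by at least $2\delta'-\delta\geqslant\sigma$, so it is zero.
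\end{proof}

\begin{notation}
Let $R_j\subset\C[u,v]$ be the space of polynomials of degree at most $j$, with $R_j=0$ for $j<0$. A \emph{grid} of type $(d,d')$ is a set $\Gamma=\{\varphi(u)=\psi(v)=0\}$, where $\varphi,\psi$ are monic and squarefree of degrees $d,d'$. We set $\sigma=d+d'-3$ and $\rho_z=1/(\varphi'(u_z)\psi'(v_z))$. For $Z\subseteq\Gamma$, we denote by $V_j$ the cokernel of the evaluation map $R_j\to\C^Z$.
\end{notation}

We will often use two elementary facts. A polynomial in $R_j$ which vanishes at more than $j$ points of a line vanishes on the line. Any function on a set of at most $j+1$ points is the restriction of a polynomial in $R_j$.

The next lemma is the classical Cayley-Bacharach duality (see \cite{EGH}) in the case of a grid.

\begin{lemma}\label{lem:grid}
The linear forms on $V_j$ are the maps $(w_z)\mapsto\sum_{z\in Z}\rho_z\beta(z)w_z$, where $\beta\in R_{\sigma-j}$ vanishes on $\Gamma\setminus Z$. In particular, $V_j=0$ for $j>\sigma$.
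\end{lemma}

\begin{proof}
By extending linear forms by zero, we reduce to $Z=\Gamma$. Lagrange interpolation gives $\sum_z\rho_zu_z^av_z^b=0$ if $a<d-1$ or $b<d'-1$, hence whenever $a+b\leqslant\sigma$. So $R_j|_\Gamma$ and $R_{\sigma-j}|_\Gamma$ are orthogonal for the non degenerate pairing defined by the $\rho_z$. The monomials $u^av^b$ with $a<d$, $b<d'$ and $a+b\leqslant j$ form a basis of $R_j|_\Gamma$. The symmetry $(a,b)\mapsto(d-1-a,d'-1-b)$ then shows that the two dimensions add up to $dd'$.
\end{proof}

The last lemma provides the spaces which will index the columns and the rows of our matrices.

\begin{lemma}\label{lem:Y}
Let $r\geqslant1$. There exist disjoint finite sets $Y,Y'\subset\C^2$ such that:
\begin{enumerate}
\item the least degree of a non zero polynomial vanishing on $Y$ is $r$, and on $Y'$ it is $2r$;
\item the spaces $U\subset R_r$ and $U'\subset R_{2r}$ of polynomials vanishing respectively on $Y$ and $Y'$ have dimension $r+1$, and the elements of $U'$ also vanish on $Y$;
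\item the multiplication $U\otimes U'\to R_{3r}$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varepsilon\neq0$, let $Y=\{(i\varepsilon,j\varepsilon)\ ;\ i,j\in\mathbb N,\ i+j<r\}$. The polynomials
\[
w_{ij}=\prod_{0\leqslant a<i}(u-a\varepsilon)\prod_{0\leqslant b<j}(v-b\varepsilon),\qquad i+j\leqslant r,
\]
form a basis of $R_r$. Those with $i+j<r$ have an invertible triangular evaluation matrix on $Y$, and the others vanish on $Y$. So the $w_{i,r-i}$ form a basis of $U$, and $U\cap R_{r-1}=0$. Let $U_1$ be the analogous space for $Y_1=Y+(1,0)$. As $\varepsilon\to0$, the products of the basis elements of $U$ and $U_1$ tend to
\[
v^{2r}(u/v)^i\big((u-1)/v\big)^j,\qquad 0\leqslant i,j\leqslant r.
\]
These are linearly independent, because $u/v$ and $(u-1)/v$ are algebraically independent. For small $\varepsilon$, the multiplication is thus injective on $U\otimes U_1$, and the $r$ lines of $\{w_{r0}=0\}$, which contain $Y$, do not meet $Y_1$. We obtain $Y'$ by adding to $Y_1$, on each of these lines, $2r+1$ points outside $Y$. Then $U'=w_{r0}U_1$, and all the statements follow.
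\end{proof}

\subsection{Reduction to a linear problem}

\begin{notation}
We set $\Lambda^p=\Omega^p_A\oplus\frac{\dd s}s\wedge\Omega_A^{p-1}$ and
\[
W_j=\{a\,\dd u+b\,\dd v\ ;\ a,\ b,\ ua+vb\in R_{j-1}\}.
\]
Thus $W_j$ contains all the forms with $a,b\in R_{j-2}$, and $a\,\dd u\in W_j$ if and only if $a\in R_{j-2}$.

We give weight $1$ to $x,y,s$ and their differentials, and weight $0$ to the $t_i$ and $\dd t_i$. The part of weight $j$ of $E^p$ is $\C^Z\otimes s^j\Lambda^p$ for $j\geqslant1$, and $\C^Z\otimes\Omega^p_A$ for $j=0$.
\end{notation}

Assume that $Z$ is contained in a grid with $\sigma=2\nu$, and that $\xi_z,\eta_z\in s^\nu P$. We define an $A$-linear map
\[
\Phi^p:\bigoplus_{j=1}^\nu\Big(\big(W_j\otimes\Lambda^{p-1}\big)\oplus\big(R_{j-d}\otimes(\Omega_A^p\oplus\Omega_A^{p-1})\big)\Big)\longrightarrow\bigoplus_{j=1}^\sigma V_j\otimes s^j\Lambda^p.
\]
On the summand of index $j$, to which we give weight $j$, it is given by
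\begin{align}
(a\,\dd u+b\,\dd v)\otimes\theta&\mapsto\Big(s^j\big(a(z)\,\dd\xi_z+b(z)\,\dd\eta_z\big)\wedge\theta\Big)_{z\in Z},\label{eq:phi1}\\
w\otimes(\theta,\theta')&\mapsto\Big(\varphi'(u_z)w(z)\big(s^j\xi_z\theta+\dd(s^j\xi_z)\wedge\theta'\big)\Big)_{z\in Z}.\label{eq:phi2}
\end{align}
On the right-hand sides we discard the terms of weight greater than $\sigma$ and take the classes of the others. The map $\Phi^p$ depends $\C$-linearly on $(\xi_z,\eta_z)_z$, and terms in $s^eA$ contribute a homogeneous map of degree $e$.

\begin{proposition}\label{prop:lin}
Assume in addition that $\nu\geqslant2$ and that each line of $\{\varphi(u)=0\}$ contains more than $\nu$ points of $Z$. Then $s^{\sigma+1}Q^p=0$ and $Q^p\sim\coker\Phi^p$ for all $p$. If $Z$ is a whole grid of type $(\nu+1,\nu+2)$, then $X$ is a complete intersection.
\end{proposition}

\begin{proof}
Let $\pi_0^*$ be the map $\pi^*$ for $\xi_z=\eta_z=0$. It preserves weights, and $\pi^*-\pi_0^*$ raises them by at least $\nu$.

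Let $\iota$ be the contraction with $x\partial_x+y\partial_y+s\partial_s$. On polynomial forms in $x,y,s$ of weight $j\geqslant1$ we have $\dd\iota+\iota\dd=j$. The space of these forms is therefore $\mathcal K_j\oplus\dd\mathcal K_j$, where $\mathcal K_j$ is the kernel of $\iota$, and $\dd$ is injective on $\mathcal K_j$. With $u=x/s$ and $v=y/s$, we have
\[
\mathcal K_j=s^jR_j\oplus s^jW_j\oplus s^jR_{j-3}\,\dd u\wedge\dd v.
\]
Indeed, $s^{j-1}(a\,\dd x+b\,\dd y+w\,\dd s)$ with $a,b,w\in R_{j-1}$ is killed by $\iota$ if and only if $w=-ua-vb$, and then it equals $s^j(a\,\dd u+b\,\dd v)$. The $2$-forms killed by $\iota$ are the multiples of $\iota(\dd s\wedge\dd x\wedge\dd y)=s^3\dd u\wedge\dd v$.

The map $\pi^*_0$ kills the last two summands and their differentials. It sends $s^jw$ and $\dd(s^jw)$ to $w|_Z\otimes s^j$ and $w|_Z\otimes js^j\frac{\dd s}s$. Its cokernel in weight $j\geqslant1$ is thus the free $A$-module $V_j\otimes s^j\Lambda^p$. Its kernel is the part of degree $p$ of $(\mathcal K'_j\oplus\dd\mathcal K'_j)\otimes\Omega_A^\bullet$, where $\mathcal K_j'$ is obtained from $\mathcal K_j$ by replacing $R_j$ with the subspace of polynomials vanishing on $Z$.

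Let $E^p_{>\sigma}$ be the finite $P$-module of elements whose terms all have weight greater than $\sigma$. Its quotient by $sE^p_{>\sigma}$ is the part of weight $\sigma+1$, and $V_{\sigma+1}=0$. By Nakayama's lemma, with the same notation for $\Omega_S^p$,
\begin{equation}\label{eq:nak}
\pi^*\big((\Omega^p_S)_{>\sigma}\big)=E^p_{>\sigma}.
\end{equation}
Hence $s^{\sigma+1}Q^p=0$, and we may compute $Q^p$ modulo weights greater than $\sigma$. In weight $0$, the map $\pi^*$ is the diagonal $\Omega_A^p\to(\Omega^p_A)^Z$, which contributes a free summand. In weights $1,\ldots,\sigma$ we apply lemma~\ref{lem:pert} with $\delta=0$ and $\delta'=\nu$.

It remains to compute $\pi^*$ on $\ker\pi_0^*$, by substituting $(u,v)=(u_z+\xi_z,v_z+\eta_z)$. Elements of weight $j>\nu$ are sent to zero. Terms of order at least two in $\xi_z,\eta_z,\dd\xi_z,\dd\eta_z$ have weight greater than $2\nu$ and disappear. In particular, $s^jR_{j-3}\,\dd u\wedge\dd v$ and its differential are sent to zero. The form $s^j(a\,\dd u+b\,\dd v)$ is sent to $s^j(a(z)\dd\xi_z+b(z)\dd\eta_z)$, and its differential to the product of $j\frac{\dd s}s$ with this form. This gives~\eqref{eq:phi1}. For $j\leqslant\nu$, the polynomials in $R_j$ which vanish on $Z$ are the $\varphi w$ with $w\in R_{j-d}$. The function $s^j\varphi w$ is sent to $\varphi'(u_z)w(z)s^j\xi_z$, which gives~\eqref{eq:phi2}.

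Finally, let $Z$ be a grid of type $(d,d')=(\nu+1,\nu+2)$. The homogeneous polynomials $s^d\varphi(x/s)$ and $s^{d'}\psi(y/s)$ are sent into $E^0_{>\sigma}$. By~\eqref{eq:nak}, we can add to them terms of weight greater than $\sigma\geqslant d'$ so as to obtain $f_1,f_2\in\I_X$. Modulo $(s,t)$, their initial forms are $x^d$ and $y^{d'}$. So $\co_S/(f_1,f_2)$ is generated by $dd'$ elements over $P$. It maps onto $\co_X$, which has rank $|Z|=dd'$. Hence $\I_X=(f_1,f_2)$.
\end{proof}

\subsection{The first perturbation}

We now make the choices needed for theorem~\ref{th:constr}. By adding zero rows and columns, we may assume that all the $B_p$ are square of size $r+1$, with $r\geqslant1$. We treat two cases together: \emph{case (a)}, where $B_0=0$ and we want a complete intersection, and \emph{case (b)}, where $B_0$ is arbitrary.

\subsubsection{Marked points}
Let $Y,Y',U,U'$ be as in lemma~\ref{lem:Y}, and $c=3r+1$. We choose squarefree and pairwise coprime polynomials $g_1,\ldots,g_n,h_1,\ldots,h_{n-1}\in\C[u]$ of degree $c$, without zero on $Y\cup Y'$. For $1\leqslant l\leqslant n$ we set
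\[
G_l=g_l\cdots g_n,\qquad H_l=G_1h_1\cdots h_{l-1},\qquad G_{n+1}=1.
\]
Thus $\deg G_l=(n-l+1)c$ and $\deg H_l=(n+l-1)c$. Let
\[
N=(2n-1)c+3r+2.
\]
We choose a monic squarefree $\varphi_0\in\C[u]$ of degree $d_0>N$ which is divisible by $H_n$ and vanishes on $Y\cup Y'$, and we set
\[
N_0=d_0+2(n-1)c+3r.
\]
Next we choose a finite set $\Sigma\subset\C^2$ of pairwise distinct \emph{marked points}. Each $z\in\Sigma$ is declared \emph{horizontal} or \emph{vertical}, and carries a \emph{label} $l(z)\in\{1,\ldots,n\}$. The marked points are:
\begin{itemize}
\item the points of $Y$, horizontal with label $1$;
\item for $2\leqslant l\leqslant n$, on each line of $\{G_l=0\}$, $N_0+1$ horizontal points with label $l$;
\item for $1\leqslant l\leqslant n$, on each line of $\{H_l=0\}$, $N_0+1$ vertical points with label $l$;
\item in case (a) only, the points of $Y'$, vertical with label $1$.
\end{itemize}

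\subsubsection{The grid}
We fix an integer
\begin{equation}\label{eq:nu}
\nu\geqslant2N_0+|\Sigma\cup Y'|
\end{equation}
and a grid $\Gamma\supseteq\Sigma\cup Y'$ with $\sigma=2\nu$ and $\varphi$ divisible by $\varphi_0$, as follows. In case (a), $\Gamma$ has type $(\nu+1,\nu+2)$ and $Z=\Gamma$. In case (b), $\varphi=\varphi_0$, $\Gamma$ has type $(d_0,2\nu+3-d_0)$ and $Z=\Gamma\setminus Y'$.

In both cases $\Sigma\subseteq Z$, $d>N$, and each line of $\{\varphi=0\}$ contains more than $\nu$ points of $Z$. In particular, $R_N\to\C^Z$ is injective.

\subsubsection{Moving the marked branches}
With the convention $t_n=0$, the forms $e_l=\nu\frac{\dd s}s+\dd t_l$, $1\leqslant l\leqslant n$, are a basis of $\Lambda^1$. We denote by $e_I$, $I\subseteq\{1,\ldots,n\}$, their exterior products, and by $e_I^*$ the dual basis. For $z\in\Sigma$ and $\gamma_z\in\C\setminus\{0\}$, we set
\[
\kappa_z=\gamma_zs^\nu\exp(t_{l(z)}),\qquad\text{so that}\quad\dd\kappa_z=\kappa_ze_{l(z)}.
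\]
Let $(\xi^0_z,\eta^0_z)$ be $(\kappa_z,0)$ if $z$ is horizontal, $(0,\kappa_z)$ if $z$ is vertical, and $(0,0)$ if $z\notin\Sigma$. The corresponding map $\Phi^p$ is homogeneous of degree $\nu$, and we call it $\Phi_0^p$.

Its matrix has the form $\sum_z\gamma_z\exp(t_{l(z)})T^p_z$, with constant matrices $T^p_z$. We choose $(\gamma_z)$ general, so that each $\sum_z\gamma_zT^p_z$ has the largest possible rank. The rank of $\Phi^p_0$ is then constant near $t=0$, and $\coker\Phi^p_0$ is free.

Let $K^p_j$ be the part of weight $j$ of $\ker\Phi_0^p$, and let $L^p_i$ be the $A$-dual of the part of weight $\sigma-i$ of $\coker\Phi_0^p$. By lemma~\ref{lem:grid}, the elements of $L^p_i$ can be written $\sum_{|I|=p}\beta_I\otimes e_I^*$, where $\beta_I\in R_i\otimes A$ vanishes on $\Gamma\setminus Z$. For $i\leqslant N$ this expression is unique. We set
\begin{align*}
j_p&=(n-p)c+r+2,&i_p&=(n+p-1)c+2r\qquad(1\leqslant p\leqslant n),\\
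j_0&=d_0+(n-1)c+r,&i_0&=(n-1)c+2r.
\end{align*}
Then $i_p+j_p=N$ for all $p\geqslant1$, and $i_0+j_0=N_0$.

\begin{lemma}\label{lem:KL}
\
\begin{enumerate}
\item Let $p\geqslant1$. Then $K^p_j=0$ for $j<j_p$, $L^p_i=0$ for $i<i_p$, and
\[
K^p_{j_p}=G_{p+1}U\,\dd u\otimes Ae_{\{2,\ldots,p\}},\qquad L^p_{i_p}=H_pU'\otimes Ae^*_{\{1,\ldots,p\}}.
\]
For $i\leqslant N_0$, all the coefficients $\beta_I$ of an element of $L^p_i$ are divisible by $g_1$.
\item In case (b), $K^0_j=0$ for $j<j_0$, $L^0_i=0$ for $i<i_0$, and
\[
K^0_{j_0}=G_2U\otimes A,\qquad L^0_{i_0}=G_2U'\otimes A.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We start with two consequences of~\eqref{eq:nu}. First, for $j\leqslant N_0$, the polynomials in $R_{\nu-j}$ take arbitrary values on $\Sigma\cup Y'$. By lemma~\ref{lem:grid}, the map $\C^\Sigma\to V_{j+\nu}$ is injective. So an element of weight $j$ belongs to $K^p_j$ if and only if its image, as given by~\eqref{eq:phi1} and~\eqref{eq:phi2}, vanishes at each marked point.

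Second, for $i\leqslant N_0$, in the summand of weight $\nu-i$ of the source, the polynomials $a,b$, and $w$ in case (b), take arbitrary values on $\Sigma$. So the conditions defining $L^p_i$ can also be read separately at each marked point.

(1) Let $j\leqslant j_p$. Since $j<d$, the source in weight $j$ is $W_j\otimes\Lambda^{p-1}$. Consider an element $\sum_{|I|=p-1}(a_I\dd u+b_I\dd v)\otimes e_I$. It lies in $K^p_j$ if and only if, whenever $l(z)\notin I$, we have $a_I(z)=0$ for $z$ horizontal and $b_I(z)=0$ for $z$ vertical.

Each $I$ misses some label $l$. So $b_I$ is divisible by $H_l$, of degree at least $nc>j_p-1$. Hence $b_I=0$, and consequently $\deg a_I\leqslant j-2\leqslant(n-p)c+r$. If $I\neq\{2,\ldots,p\}$, then $I$ misses some $l\in\{2,\ldots,p\}$. So $a_I$ is divisible by $G_l$, of degree at least $(n-p+1)c$, and $a_I=0$. If $I=\{2,\ldots,p\}$, the conditions say exactly that $a_I$ is divisible by $G_{p+1}$ and vanishes on $Y$. Lemma~\ref{lem:Y} gives the statement on $K^p_j$.

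Let now $i\leqslant N_0$ and $\sum\beta_I\otimes e^*_I\in L^p_i$. By~\eqref{eq:phi1}, $\beta_I(z)=0$ whenever $l(z)\in I$. So $\beta_I$ is divisible by $H_{\max I}$, and in particular by $g_1$. Assume that $i\leqslant i_p$. If $I\neq\{1,\ldots,p\}$, then $\deg H_{\max I}\geqslant(n+p)c>i_p$, and $\beta_I=0$. If $I=\{1,\ldots,p\}$, then $\beta_I$ is divisible by $H_p$. It also vanishes on $Y'$: in case (a) because $1\in I$, and in case (b) because $Y'=\Gamma\setminus Z$. Thus $\beta_I=0$ for $i<i_p$, and $\beta_I\in H_pU'\otimes A$ for $i=i_p$.

Conversely, the elements of $H_pU'$ vanish on $Y'$, at all the horizontal points, and at the vertical points with label at most $p$. At a vertical point with label $l>p$, the expression~\eqref{eq:phi2} is zero and~\eqref{eq:phi1} is a multiple of $e_l$, which is killed by $e^*_{\{1,\ldots,p\}}$. This gives the reverse inclusion.

(2) For $p=0$ only~\eqref{eq:phi2} occurs. For $j\leqslant j_0$, the module $K^0_j$ consists of the $w\in R_{j-d_0}\otimes A$ which vanish at all the horizontal points, that is, which are divisible by $G_2$ and vanish on $Y$. For $i\leqslant i_0$, the module $L^0_i$ consists of the $\beta\in R_i\otimes A$ which satisfy the same conditions and vanish on $Y'$. We conclude with lemma~\ref{lem:Y}.
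\end{proof}

\subsection{End of the proof of theorem~\ref{th:constr}}

We define $X$ by
\[
\xi_z=\xi_z^0+s^{\sigma-N}\zeta_z+s^{\sigma-N_0}\zeta'_z,\qquad\eta_z=\eta^0_z,
\]
where $\zeta_z,\zeta_z'\in A$ will be chosen below, with $\zeta'_z=0$ unless $g_1(u_z)=0$. Proposition~\ref{prop:lin} applies. It gives $s^{\sigma+1}Q^p=0$ and $Q^p\sim\coker\Phi^p$, and $X$ is a complete intersection in case (a).

We have $\Phi^p=\Phi^p_0+\Psi+\Psi'$, where $\Psi$ and $\Psi'$ come from the $\zeta_z$ and the $\zeta'_z$ and have degrees $\sigma-N$ and $\sigma-N_0$. Since $\nu\geqslant2N_0$, lemma~\ref{lem:pert} applies with $\delta=\nu$ and $\delta'=\sigma-N_0$. As $\coker\Phi^p_0$ is free, the induced map $\ker\Phi_0^p\to\coker\Phi_0^p$ is described by the pairings
\[
K^p_j\times L^p_{N-j}\to A\ \text{ defined by }\Psi,\qquad K^p_j\times L^p_{N_0-j}\to A\ \text{ defined by }\Psi'.
\]
It suffices to arrange that one of these pairings has matrix $B_p$ and that the others are zero. We fix bases of $U$ and $U'$, which index the columns and the rows.

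\subsubsection{The degrees $p\geqslant1$}
The values of $\Psi'$ are supported at points of $\{g_1=0\}$, so its pairings vanish by lemma~\ref{lem:KL}. Since $i_p+j_p=N$, the only pairing of $\Psi$ which can be non zero is the one on $K^p_{j_p}\times L^p_{i_p}$. We have $\frac{\dd s}s=e_n/\nu$, $\dd t_l=e_l-e_n$ and $n\geqslant2$, so the coefficient of $e_1$ in $\dd(s^{\sigma-N}\zeta_z)$ is $s^{\sigma-N}\partial\zeta_z/\partial t_1$. By~\eqref{eq:phi1} and lemma~\ref{lem:KL}, the pairing is therefore
\[
U\times U'\ni(w,w')\mapsto\tau(G_{p+1}H_pww'),\qquad\text{where}\quad\tau(h)=\sum_{z\in Z}\rho_z\frac{\partial\zeta_z}{\partial t_1}h(z).
\]
The map $R_N\to\C^Z$ is injective and $\partial/\partial t_1:A\to A$ is surjective. So every $\C$-linear map $\tau:R_N\to A$ is obtained for suitable $\zeta_z$. To prescribe the $n$ pairings simultaneously, it is enough by lemma~\ref{lem:Y}(3) to check that the map
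\[
(R_{3r})^n\to R_N,\qquad(w_1,\ldots,w_n)\mapsto\sum_{p=1}^nG_{p+1}H_pw_p
\]
is injective. Suppose that a non zero tuple is sent to zero, and let $p$ be the first index with $w_p\neq0$. Then $p<n$. The polynomial $h_p$ divides all the later terms and is coprime to $G_{p+1}H_p$. So it divides $w_p$, which is impossible because $\deg h_p=c>3r$.

We can thus choose the $\zeta_z$ so that $Q^p\sim\coker B_p$ for all $p\geqslant1$, whatever the $\zeta'_z$ are.

\subsubsection{The degree $p=0$}
In case (a), the source of $\Phi^0$ is zero because $d>\nu$. So $Q^0$ is free, as required, and we take $\zeta'_z=0$.

In case (b), the source of $\Phi^0$ has weights at least $d_0>N$, so that $\Psi=0$. Since $i_0+j_0=N_0$, the only pairing left is the one on $K^0_{j_0}\times L^0_{i_0}$, namely
\[
U\times U'\ni(w,w')\mapsto\sum_{z\in Z,\ g_1(u_z)=0}\rho_z\varphi'(u_z)G_2(u_z)^2\,\zeta'_z\,(ww')(z).
\]
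The constants $\rho_z\varphi'(u_z)G_2(u_z)^2$ are non zero. The points in the sum lie on $3r+1$ lines, with more than $\nu$ points on each, so no non zero element of $R_{3r}$ vanishes at all of them. By lemma~\ref{lem:Y}(3), we can choose the $\zeta'_z$ so that this pairing has matrix $B_0$. This proves theorem~\ref{th:constr}.\qed

\subsection{Consequences of the construction}

\begin{proof}[Proof of theorem B]
We apply theorem~\ref{th:constr} with $B_p$ the transpose of a presentation matrix of $M_{m-p}$, taking $B_0=0$ if $M_m$ is free. We embed the resulting space in $(\C^m,0)$ as $X\times\{0\}$. This does not change the modules $\J^p$, and a complete intersection remains a complete intersection. Since $Q^p\sim\Tr M_q$, proposition~\ref{prop:ext} and lemma~\ref{lem:Q}, applied to $0\to\J^p\to E^p\to Q^p\to0$, give the isomorphisms.
\end{proof}

\begin{proof}[Proof of theorem A]
Corollary~\ref{cor:nec} gives $(1)\Rightarrow(2)$. Assume (2). If $\lambda_q=\mu_q=k-1$, we set $M_q=0$. Otherwise $\lambda_q=k-1+a$ and $\mu_q=k-1+b$ with $1\leqslant a,b\leqslant n-1$, and we set
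\[
M_q=A/(t_1,\ldots,t_a)\oplus\Tr\big(A/(t_1,\ldots,t_b)\big).
\]
The module $A/(t_1,\ldots,t_a)$ has projective dimension $a$. Its transpose is the cokernel of the injective map $(t_1,\ldots,t_a):A\to A^a$, and has projective dimension $1$. Hence $\pd M_q=a$ and $\pd\Tr M_q=b$. Theorem B and the lower bound of corollary~\ref{cor:nec} give (1), as well as the last assertion.
\end{proof}

\begin{corollary}\label{cor:sets}
Let $k,n\geqslant2$. Every subset of $\{k,\ldots,m-1\}$ is the set of degrees $q<m$ such that $\pd\Omega^q(\log X/X)=k-1$, for some reduced complete intersection $X$ of codimension $k$ in $(\C^m,0)$. In particular, freeness implies minimality in no other degree $q<m$, and minimality in all these other degrees does not imply freeness.
\end{corollary}

Small examples can be obtained directly from proposition~\ref{prop:lin}.

\begin{example}\label{ex:surface}
Let $X\subset(\C^4,0)$ be defined by $x^3-s^3=sxy^3$ and $y^4-s^4=t^2s^2x^2y^2$. With $x=su$ and $y=sv$, the equations become $u^3-1=s^2uv^3$ and $v^4-1=s^2t^2u^2v^2$. The implicit function theorem gives a branch of the form~\eqref{eq:X} for each point of the grid $Z=\{u^3=v^4=1\}$, with
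\[
\xi_z\equiv\tfrac13s^2u_z^2v_z^3,\qquad\eta_z\equiv\tfrac14s^2t^2u_z^2v_z^3\pmod{s^3}.
\]
The ring defined by the two equations is generated by $12$ elements over $P$, so it is the reduced ring of these $12$ branches. Proposition~\ref{prop:lin} applies with $\nu=2$. The source of $\Phi^p$ is $W_2\otimes\Lambda^{p-1}$, and its image lies in weight $4$. We identify $V_4$ with $\C$ by means of the coefficients $\rho_z=u_zv_z/12$. On a basis of $W_2$, the map $\Phi^1$ is
\[
\dd u\mapsto\tfrac23s^4\tfrac{\dd s}s,\qquad\dd v\mapsto\tfrac12s^4\big(t^2\tfrac{\dd s}s+t\,\dd t\big),\qquad u\,\dd v-v\,\dd u\mapsto0.
\]
Hence $Q^1\sim A/(t)$. The map $\Phi^2$ is onto the part of weight $4$, so $Q^2$ is free. Thus $X$ is a free complete intersection, with $\pd\Omega^2(\log X/X)=1$ and $\pd\Omega^3(\log X/X)=2$.
\end{example}

\section{Homogeneous subspaces}\label{sec:cones}

For cones, and in particular for central subspace arrangements, the degrees are no longer independent. The reason is Cartan's homotopy formula for the Euler vector field.

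\begin{proposition}
Let $X$ be a reduced equidimensional subspace of codimension $k$ and dimension $n\geqslant2$, defined by homogeneous polynomials. Then
\[
\pd\Der k\leqslant\pd\Der{k+1}.
\]
In particular, if $\pd\Om{k+1}=k-1$, then $X$ is free. If $X$ is a Cohen-Macaulay surface, the converse also holds.
\end{proposition}

\begin{proof}
We may compute depths with the graded versions of the $\J^p$ over $R=\C[x_1,\ldots,x_m]$, where $x_j$ and $\dd x_j$ have degree $1$. Let $\m=(x_1,\ldots,x_m)$. The differential $\dd$ and the contraction $\iota$ with the Euler vector field act on $\J^\bullet$ and on its \v Cech complex, hence on $H^i_\m(\J^\bullet)$. In degree $e$ they satisfy $\dd\iota+\iota\dd=e$. So if $H^i_\m(\J^{p-1})=H^i_\m(\J^{p+1})=0$, then $H^i_\m(\J^p)$ is concentrated in degree $0$.

Assume that $i=\depth\J^n<n$. The socle of $H^i_\m(\J^n)$ is $\Ext^i_R(\C,\J^n)\neq0$. Since $\J^n$ lives in degrees at least $n$, the Koszul complex shows that this socle lives in degrees at least $n-i>0$. As $\J^{n+1}=0$, we get $H^i_\m(\J^{n-1})\neq0$. Thus $\depth\J^{n-1}\leqslant\depth\J^n$ in all cases. The first two statements follow from~\eqref{eq:der} and corollary~\ref{cor:nec}.

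Let now $X$ be a free Cohen-Macaulay surface. Then $H^1_\m(\J^0)=H^1_\m(\J^2)=0$, so $H^1_\m(\J^1)$ is concentrated in degree $0$. A class in it is represented by a section $\omega$ of $\J^1$ of degree $0$ on $X\setminus\{0\}$. Each $x_j\omega$ lies in $\J^1$ and has degree $1$, so $x_j\omega=\dd\ell_j$ for a linear form $\ell_j$. The function $\iota\omega$ extends to $X$ and has degree $0$, so it is a constant $\gamma$. Applying $\iota$ gives $\ell_j=\gamma x_j$ on $X$, hence $x_j\omega=\gamma\,\dd x_j$. Then $\gamma^2\dd x_j\wedge\dd x_{j'}=0$ on the smooth part of $X$ for all $j,j'$, which forces $\gamma=0$ and $\omega=0$. So $\J^1$ is maximal Cohen-Macaulay, and we conclude with corollary~\ref{cor:nec}.
\end{proof}

By corollary~\ref{cor:sets}, all three statements fail for complete intersection surfaces in $(\C^4,0)$ if homogeneity is dropped.

\end{document}
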